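# Lattice Gauge Theories with Vanishing Couplings and their Singularities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $SU(N)$ Yang-Mills theory in $3+1$ dimensions with a coupling that decreases to zero at $t=0$, as in the holographic description of certain big crunch cosmologies. Awad, Das, Nampuri, Narayan and Trivedi argued from a quantum mechanical model that the response is singular, but could not establish this in field theory. We prove it for the interacting lattice theory. In every finite energy state the energy density diverges like $1/g_{YM}^2$, with bounds uniform in $N$ and in the volume. The wave function has a limit if and only if $1/g_{YM}^2$ is integrable. When it is not, smoothing out the zero produces an energy that diverges like the square of this integral. At times much larger than the lattice spacing, with the coupling weak, gluons of momentum $\sim 1/|t|$ acquire an energy density at least of order $N^2/t^4$, with a coefficient independent of the cutoff.

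## 1 Introduction and Summary

A time dependent dilaton can drive $AdS_5\times S^5$ to a space-like singularity. The dual is then ${\cal N}=4$ Yang-Mills theory in flat space, with a coupling $g_{YM}^2=e^\Phi$ that vanishes like $|t|^{\sqrt3}$ [1,2,3]. The fate of the singularity thus becomes a question about a gauge theory.

Awad, Das, Nampuri, Narayan and Trivedi [1] studied this question for $e^\Phi=|t|^p$. In a model with one degree of freedom they found, by a self-consistent approximation, that the potential energy dominates near $t=0$. The energy of a generic state then diverges, and for $p\geq1$ the wave function has no limit. For the gauge theory they could only assume this dominance. They noted that it might fail even at fixed cutoff, since loop corrections could resum and suppress the potential.

To our knowledge the question has remained open. Engelhardt and Horowitz [4] single it out as the one holographic example they know whose field theory might be nonsingular. Brandenberger et al. [5] followed linearized fluctuations through a smoothed zero of the coupling, leaving the nonlinear terms aside.

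Here we treat the interacting theory, with the lattice regulator of Kogut and Susskind [6]. Let $\lambda=Ne^\Phi$ be the bare 't Hooft coupling, $a$ the lattice spacing and $\rho$ the energy density, and put $e=a^4\rho/(N^2-1)$. We assume that $\lambda$ is positive and non-increasing for $t<0$ and tends to zero at $t=0$. It need not be a power. Choose $t_0$ with $-a/140\le t_0<0$, take any state of finite energy, and define

$$I=1+\frac{2e(t_0)}{\lambda(t_0)},\qquad G(t)=\int_{t_0}^t\frac{ds}{\lambda(s)} .$$

Our results are as follows.

**(i)** For $t_0\le t<0$, for every $N\ge2$ and every volume,

$$\frac{1}{5I\,\lambda(t)}\le e(t)\le\frac{\lambda(t_0)e(t_0)}{\lambda(t)} .\tag{1.1}$$

The ratio of kinetic to potential energy tends to zero. The exceptional states of finite limiting energy, which were allowed for in [1], do not exist.

**(ii)** The wave function is a classical phase times an amplitude that converges as $t\to0^-$. The wave function itself converges if $G$ stays finite. Otherwise it tends weakly to zero and cannot be continued. For power laws, the asymptotic form proposed in [1] is correct for $p<3$ and fails for $p\ge3$.

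**(iii)** Replace the zero by a small minimum, in any way that is monotonic on each side. The energy after the bounce stays bounded as the smoothing is removed if and only if $G_\epsilon=\int dt/\lambda_\epsilon$ does. Otherwise it grows like $G_\epsilon^2$.

**(iv)** Suppose $\Phi$ changes by at least $\kappa\le1$ during a time $\tau\ge a$. Let $\rho_\tau$ be the energy density of gluons with momenta between $1/2\tau$ and $1/\tau$. In any state with $e$ bounded, once the coupling is weak enough and the volume large enough,

$$\sup_t\rho_\tau(t)\ \ge\ \frac{(N^2-1)\,\kappa^2}{450\,\pi^2\,\tau^4}.\tag{1.2}$$

The required smallness of $\lambda$ depends on $\tau/a$, $\kappa$ and the bound on $e$, but not on $N$. For $\lambda\propto|t|^p$, this gives a $t^{-4}$ growth over a range of $|t|/a$ that becomes infinite as $a\to0$, for every $p>0$.

As in Section 4 of [1], we work mainly with the pure gauge theory. The divergence of the energy and the absence of a limit are also extended, at fixed $N$, to the scalars and fermions of the ${\cal N}=4$ theory. We do not control the limit $a\to0$ at fixed nonzero $t$. Section 5.3 says exactly what is covered.

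Several of our tools are borrowed. Hamilton-Jacobi phases are standard in long range scattering [7], and estimating the derivatives of the remaining amplitude goes back to Grenier [8]. Our definition of soft gluons is suggested by the covariant vacuum wave functionals of Greensite and Olejník [9]. The weak coupling estimates use axial gauge in the manner of Chatterjee [10]. The power $\tau^{-4}$ is the one expected from fast quenches [11].

Section 2 sets up the theory. Section 3 derives (i) and (ii), Section 4 derives (iii), and Section 5 derives (iv). Section 6 returns to the cosmologies. Appendices A and B contain the weak coupling estimates, and Appendix C adds the matter fields.

## 2 The Regulated Gauge Theory

We set $a=1$ and use a periodic lattice with $L^3$ sites, $L\geq 3$. Write $n=(N^2-1)L^3$. Each link carries $U_\ell\in SU(N)$, and $U_P$ is the product around a plaquette $P$.

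A *link field* $X$ assigns a traceless anti-Hermitian matrix to each link. We use

$$(X,Y)=-N\sum_\ell{\rm Tr}\,X_\ell Y_\ell,\qquad |X|^2=(X,X),\qquad \|X\|_\infty=\max_\ell\|X_\ell\|_{\rm op}.$$

For a single matrix $|M|^2=N\,{\rm Tr}M^\dagger M$. Since $3N^2\le4(N^2-1)$,

$$|X|\le2\sqrt n\,\|X\|_\infty .\tag{2.1}$$

Define $\partial_Xf(U)=\frac{d}{ds}f(e^{sX}U)|_{s=0}$ and $(\nabla f,X)=\partial_Xf$. For constant $X,Y$ one has $[\partial_X,\partial_Y]=-\partial_{[X,Y]}$. The Laplacian is $\Delta=\sum_\alpha\partial_\alpha^2$, summed over an orthonormal basis $T_\alpha$, and it commutes with every $\partial_X$. The Hamiltonian is

$$H=-\frac{\lambda(t)}2\Delta+\frac{V}{\lambda(t)},\qquad V=\frac12\sum_P|U_P-1|^2 .\tag{2.2}$$

This is the lattice form of $-\frac14e^{-\Phi}{\rm Tr}F^2$. A time dependent renormalization of the coupling only changes the function $\lambda(t)$. A bounded renormalization of the speed of light is removed by redefining $t$.

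We write $\|\psi\|$ for the Hilbert space norm and $E=\langle H\rangle=ne$. Taking $\lambda$ continuous and piecewise differentiable, we have

$$|\dot E|\le|\dot\Phi|E,\qquad \frac{d}{dt}(\lambda E)=\lambda\dot\lambda\,\|\nabla\psi\|^2 .\tag{2.3}$$

By the first relation, a bound on $e$ at any earlier time bounds $I$, uniformly in $N$ and $L$. We compute with smooth wave functions. The estimates extend to finite energy states by continuity.

We need a few properties of $V$. Let ${\cal P}$ be the orthogonal projection onto traceless anti-Hermitian matrices, and let $B_P={\cal P}U_P$ be the magnetic field. Define the covariant curl $D$ by $\partial_XU_P=(DX)_PU_P$. Then $(DX)_P$ is a signed sum of four parallel transported $X_\ell$. Each link lies in four plaquettes, so

$$|DX|\le4|X|,\qquad |B|^2\le2V,\qquad \nabla V=D^*B,\qquad|\nabla V|^2\le32V .\tag{2.4}$$

On each link $\nabla V$ is a sum of four terms ${\cal P}M$, with $M$ a product of four unitary matrices, and $\|{\cal P}M\|_{\rm op}\le2\|M\|_{\rm op}$. Hence for $\|X\|_\infty,\|Y\|_\infty\le1$,

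$$\|\nabla V\|_\infty\le8,\qquad\|\partial_X\nabla V\|_\infty\le32,\qquad\|\partial_Y\partial_X\nabla V\|_\infty\le128 .\tag{2.5}$$

From $\Delta U_\ell=-(1-N^{-2})U_\ell$ we get

$$\Delta V=12n-4(1-N^{-2})V .\tag{2.6}$$

Finally, we will replace sums over the basis by averages. Let $J=i\,{\rm diag}(1,-1,1,-1,\dots)$, with last entry zero if $N$ is odd. Let the $X_\ell$ be independent Haar random conjugates of $J$. Then $\|X\|_\infty=1$, and irreducibility of the adjoint representation gives

$$\sum_\alpha T_\alpha\otimes T_\alpha=c_N\,\mathbb E[X\otimes X],\qquad c_N=\frac{N^2-1}{|J|^2}\le\frac32 .\tag{2.7}$$

## 3 Analysis of the Wave Function Near $t=0$

### 3.1 The Phase

Without approximation we write $\psi=e^{iW}\phi$, where $W$ solves the Hamilton-Jacobi equation

$$\partial_tW+\frac\lambda2|\nabla W|^2+\frac V\lambda=0,\qquad W(t_0)=0 .\tag{3.1}$$

The method of characteristics gives a gauge invariant solution, which stays smooth as long as its second derivatives are bounded. We show that they are bounded all the way to $t=0$.

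Let $v=\lambda\nabla W$ be the classical velocity. Differentiating (3.1) and using $(\nabla W,[X,\nabla W])=0$ gives

$$(\partial_t+\partial_v)\nabla W=-\nabla V/\lambda .\tag{3.2}$$

For constant $X$,

$$[\partial_X,\partial_v]=\partial_{X'},\qquad X'=\partial_Xv+[v,X].\tag{3.3}$$

Two further differentiations therefore give

$$(\partial_t+\partial_v)\partial_X\nabla W=-\partial_{X'}\nabla W-\partial_X\nabla V/\lambda,$$

$$(\partial_t+\partial_v)\partial_Y\partial_X\nabla W=-\partial_{Y'}\partial_X\nabla W-\partial_Y(\partial_{X'}\nabla W)-\partial_Y\partial_X\nabla V/\lambda .$$

Let $m(t)$ be the supremum of $\|v\|_\infty$, $\|\partial_Xv\|_\infty$ and $\|\partial_Y\partial_Xv\|_\infty$ over all configurations and all $\|X\|_\infty,\|Y\|_\infty\le1$. Both $X'$ and $\partial_YX'$ have norm at most $3m$. By (2.5), each of the three right hand sides has norm at most $(9m^2+128)/\lambda$. Integrating along characteristics,

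$$m(t)\le\int_{t_0}^t\frac{\lambda(t)}{\lambda(s)}\,\big(9m(s)^2+128\big)\,ds .\tag{3.4}$$

The ratio of couplings is at most one, so $m\le137(t-t_0)$ as long as $m\le1$. Since $|t_0|\le1/140$, the value $m=1$ is never reached. Thus $W$ exists for all $t_0\le t<0$, and

$$m(t)\le1,\qquad m(t)\le137\,\lambda(t)G(t)\to0\quad(t\to0^-).\tag{3.5}$$

The limit follows by dominated convergence.

Suppose now that $G\to\infty$. A characteristic has speed at most one, so by (2.5) the value of $\nabla V$ along it changes by at most $32|s|$ between the times $s$ and $t$. Integrating (3.2),

$$\|\nabla W+G\,\nabla V\|_\infty\le32\int_{t_0}^t\frac{|s|\,ds}{\lambda(s)}=o(G).\tag{3.6}$$

### 3.2 The Amplitude

The potential has dropped out of the equation for $\phi$:

$$\partial_t\phi=\frac{i\lambda}2\Delta\phi-\partial_v\phi-\frac12({\rm div}\,v)\,\phi .\tag{3.7}$$

The operator on the right is anti-Hermitian. Apply $\partial_\alpha$, and use (3.3) together with $\nabla\,{\rm div}\,v=\Delta v$. This gives

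$$\frac12\frac d{dt}\|\nabla\phi\|^2=-{\rm Re}\sum_{\alpha,\beta}\big\langle\partial_\alpha\phi,\,(T_\alpha',T_\beta)\,\partial_\beta\phi\big\rangle-\frac12{\rm Re}\,\langle\nabla\phi,(\Delta v)\phi\rangle .\tag{3.8}$$

Only the symmetric part of the real linear map $X\mapsto X'$ contributes to the first term. It is

$$SX=\partial_Xv+\tfrac12[v,X],$$

which is $\lambda$ times the Hessian of $W$. By (3.5), $\|SX\|_\infty\le2\|X\|_\infty$, so every eigenvalue of $S$ has modulus at most 2. Since $S$ is symmetric, it follows that $|SX|\le2|X|$. No factor of $N$ or of the volume is lost in this step.

For the second term, (2.7) gives $\|\Delta v\|_\infty\le\frac32$, and then (2.1) gives $|\Delta v|\le3\sqrt n$. Therefore

$$\Big|\frac d{dt}\|\nabla\phi\|\Big|\le2\big(\|\nabla\phi\|+\sqrt n\big).\tag{3.9}$$

Initially $\phi=\psi$, and $\|\nabla\psi(t_0)\|^2\le2ne(t_0)/\lambda(t_0)$. Integrating (3.9) over a time at most $1/140$,

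$$\|\nabla\phi(t)\|^2\le2e^{1/35}\,nI\le2.1\,nI .\tag{3.10}$$

On a fixed lattice this bound makes $\phi$ converge. Indeed,

$$\|\phi(t)-\phi(s)\|^2=-2\,{\rm Re}\int_s^t\langle\phi(s),\dot\phi(r)\rangle\,dr\le C|t-s|,$$

where we used (3.7), one integration by parts, and (3.10). Hence $\phi(t)\to\phi_0$ in norm.

The estimate (3.9) holds in both directions of time. So the propagator of (3.7) and its inverse both converge on a dense set of states, and the map $\psi(t_0)\mapsto\phi_0$ is unitary.

### 3.3 The Energy Diverges in Every State

The bound (3.10) prevents the state from concentrating on flat connections. Using (2.6), $|\psi|=|\phi|$, and an integration by parts,

$$12n-4\langle V\rangle\le\langle\Delta V\rangle\le2\,\langle|\nabla V|^2\rangle^{1/2}\,\|\nabla\phi\| .\tag{3.11}$$

If $\langle V\rangle\le n$, the left side is at least $8n$, and so

$$\langle|\nabla V|^2\rangle\ge7n/I .\tag{3.12}$$

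Then (2.4) gives $\langle V\rangle\ge n/(5I)$. The same is trivially true if $\langle V\rangle>n$. Since $E\ge\langle V\rangle/\lambda$, this proves the lower bound in (1.1). The upper bound follows from (2.3).

We can also identify the limit. From $\lambda\nabla\psi=e^{iW}(iv\phi+\lambda\nabla\phi)$ we have

$$\lambda E=\langle V\rangle+\tfrac12\|iv\phi+\lambda\nabla\phi\|^2 .$$

By (3.5) and (3.10) the second term, divided by $n$, tends to zero at a rate independent of $N$ and $L$. Thus

$$\lim_{t\to0^-}\lambda(t)E(t)=\langle\phi_0|V|\phi_0\rangle\ge\frac n{5I}.\tag{3.13}$$

The potential energy dominates, as assumed in [1]. We have used the exact evolution of all the modes, so every loop correction of the theory (2.2) is included. The divergence is not a zero point effect, since the ground state has bounded $e$ as $\lambda\to0$ (Appendix B).

### 3.4 Continuation Past $t=0$

If $G$ stays finite, (3.2) shows that $\nabla W$ is bounded, and (3.1) shows that $W$ converges uniformly. So $\psi$ has a limit. If $1/\lambda$ is also integrable for $t>0$, the Dyson series in $V/\lambda$ converges and defines the evolution through $t=0$.

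If $G\to\infty$, then (3.6) and (3.10) give, in norm,

$$\nabla\psi=-iG\,\big[(\nabla V)\psi+o(1)\big].$$

Pair this with $\chi\nabla V$, where $\chi$ is a smooth function. After an integration by parts the left side is bounded. Therefore

$$\big\langle\,\chi|\nabla V|^2,\ \psi(t)\big\rangle\to0 .\tag{3.14}$$

The analytic function $|\nabla V|^2$ vanishes only on a set of measure zero, so the functions $\chi|\nabla V|^2$ are dense. Hence $\psi(t)$ becomes orthogonal to every fixed state. As $\|\psi\|=1$, it has no limit. By density this holds for every normalizable initial state.

The form proposed in [1] is $\psi\simeq e^{-iGV}\psi_0$. To test it, note that

$$\partial_t(W+GV)=-\tfrac\lambda2|\nabla W|^2=-\tfrac12\lambda G^2\big(|\nabla V|^2+o(1)\big)$$

when $G\to\infty$. If $\int\lambda G^2dt$ converges, so does $W+GV$, and the proposed form holds.

If this integral diverges, take two times near zero between which it grows by 2. The values of $e^{iGV}\psi$ at these times differ in norm by $\|(e^{-i|\nabla V|^2}-1)\phi_0\|+o(1)$, which does not tend to zero. So no $\psi_0$ exists. For $\lambda\propto|t|^p$ with $p>1$ we have $\lambda G^2\sim|t|^{2-p}$, and the threshold is $p=3$.

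Because $\psi(t_0)\mapsto\phi_0$ is unitary, one could glue two evolutions together by matching $\phi_0$. This would be an additional prescription, similar in spirit to the subtractions of Craps and Evnin [12]. We next ask what happens if the coupling is simply smoothed.

## 4 Energy Production in a Bounce

Let $\lambda_\epsilon$ be positive on $[t_0,t_1]$, non-increasing for $t<0$ and non-decreasing for $t>0$. Suppose it converges pointwise to a profile $\lambda$ that vanishes only at $t=0$. The state at $t_0$ is held fixed, and $t_1>0$ is arbitrary. Write

$$G_\epsilon(t)=\int_{t_0}^t\frac{ds}{\lambda_\epsilon(s)},\qquad G_\epsilon=G_\epsilon(t_1).$$

Let ${\cal U}$ be the propagator on all functions of the links. Since $\nabla$ commutes with $\Delta$,

$$\nabla\psi(t)={\cal U}(t,t_0)\nabla\psi(t_0)-i\,{\cal U}(t,0)\int_{t_0}^t\frac{\zeta(s)\,ds}{\lambda_\epsilon(s)},\qquad\zeta(s)={\cal U}(0,s)(\nabla V)\psi(s).\tag{4.1}$$

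By (2.1) and (2.5), $\|\zeta\|\le16\sqrt n$, so

$$\|\nabla\psi(t)\|\le\|\nabla\psi(t_0)\|+16\sqrt n\,G_\epsilon(t).\tag{4.2}$$

If $G_\epsilon$ is bounded, the energy at $t_1$ is bounded too.

Suppose instead that $G_\epsilon\to\infty$. We claim that $\zeta(s)$ can be replaced by $\zeta(0)$ in (4.1). For any function $f$,

$$[H,f]=-\lambda_\epsilon\big(\partial_{\nabla f}+\tfrac12\Delta f\big).$$

We apply this to the components of $\nabla V$. Splitting the matrix $\partial_\alpha\partial_\beta V$ into symmetric and antisymmetric parts as in Section 3.2, (2.5) shows that its norm is at most 48. Also $|\Delta\nabla V|\le4|\nabla V|$ by (2.6). With (4.2) we obtain

$$\|\dot\zeta(s)\|\le C\sqrt n\,\lambda_\epsilon(s)\big(1+G_\epsilon(s)\big),\tag{4.3}$$

where $C$ depends only on $I$.

For $s<0$, monotonicity gives $\lambda_\epsilon(s)G_\epsilon(s)\le|t_0|$. Hence $\|\zeta(s)-\zeta(0)\|\le C'\sqrt n\,|s|$. The normalized weight $ds/(\lambda_\epsilon G_\epsilon)$ concentrates at $s=0$, so these times give an error $o(G_\epsilon\sqrt n)$.

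For $s>0$, fix $\delta>0$ and define $s_\epsilon$ by

$$G_\epsilon\int_0^{s_\epsilon}\lambda_\epsilon\,ds=\delta .$$

Then $s_\epsilon\to0$. For $s\le s_\epsilon$, (4.3) gives $\|\zeta(s)-\zeta(0)\|\le2C\delta\sqrt n$. For $s>s_\epsilon$, monotonicity gives $\lambda_\epsilon(s)\ge\delta/(s_\epsilon G_\epsilon)$. These later times thus have total weight at most $t_1s_\epsilon G_\epsilon/\delta=o(G_\epsilon)$.

Since $\delta$ is arbitrary, the claim follows:

$$\|\nabla\psi(t_1)\|=G_\epsilon\Big[\langle|\nabla V|^2\rangle_{t=0}^{1/2}+o(\sqrt n)\Big].\tag{4.4}$$

The estimate (3.10) applies to $\lambda_\epsilon$ up to $t=0$. On a fixed lattice it confines $\phi(0)$ to a compact set of unit vectors, on which $\langle|\nabla V|^2\rangle$ has a positive minimum. So the energy grows like $G_\epsilon^2$ in every state.

The bound is uniform in $N$ and $L$ if $\lambda(t_0)e(t_0)<1$. In that case (2.3) gives $\langle V\rangle\le n$ at $t=0$, and (3.12) applies. For small $\epsilon$,

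$$e(t_1)\ge\frac{3\lambda(t_1)}I\,G_\epsilon^2 .\tag{4.5}$$

For example, if $\lambda_\epsilon\propto(t^2+\epsilon^2)^{p/2}$, the energy grows like $\epsilon^{2-2p}$ for $p>1$ and like $\ln^2\epsilon$ for $p=1$. It stays finite for $p<1$.

## 5 Times Large Compared to the Cutoff

The divergence in (1.1) sets in at $|t|\lesssim a$. One might suspect that it belongs to the lattice. We now show that the energy also grows at $|t|\gg a$, in modes far below the cutoff. In this section $\lambda$ need not be monotonic.

### 5.1 Soft Gluons

The total energy above the instantaneous ground state is not a good diagnostic. Even for a harmless profile it contains a term of order $N^2\dot\Phi^2/a^2$ from modes near the cutoff, which a counterterm would remove. We therefore isolate a shell of low momenta.

Let $\Omega=(D^*D)^{1/2}$. For $k\le1$, let $\chi_k$ be its spectral projection onto $[k/2,k]$. Both depend on the configuration $U$. Define

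$$\xi=\chi_k\Big(\nabla+\frac1\lambda\,\Omega^{-1}\nabla V\Big)\psi,\qquad E_k=ne_k=\frac\lambda2\|\xi\|^2 .\tag{5.1}$$

This quantity is gauge invariant and non-negative. In the free theory $\nabla V=\Omega^2A$, and $E_k$ is the usual sum of $\omega\,a^\dagger a$ over the shell. The density $\rho_\tau$ in (1.2) is $E_k/L^3$ with $k=1/\tau$.

In the interacting theory $E_k$ is still an excitation energy. Appendix B shows that for fixed $k$ and all states with $e\le e_*$,

$$E_k\le E-E_0+o(n)\qquad(\lambda\to0,\ L\to\infty),\tag{5.2}$$

uniformly in $N$, where $E_0$ is the exact ground state energy. In particular $e_k$ tends to zero in the vacuum.

### 5.2 A Lower Bound on their Energy

Fix $\tau\ge1$, $0<\kappa\le1$ and $e_*$, and set $k=1/\tau$. Consider an interval of length $\tau$ between whose ends $\Phi$ differs by at least $\kappa$. Suppose that $e\le e_*$ and $\lambda\le\lambda_*$ throughout it, and that $L\ge L_*$. We show that, for suitable $\lambda_*$ and $L_*$ depending only on $\tau,\kappa,e_*$,

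$$\sup_te_k(t)\ge\frac{\kappa^2k^4}{450\pi^2}.\tag{5.3}$$

The idea is simple. If the shell is nearly unexcited, its mean square magnetic field is close to the vacuum value, which is proportional to $\lambda$. But an unexcited shell also has a small electric field, so its magnetic field cannot change fast enough to follow $\lambda$.

**The observable.** Let $0\le\theta(\omega)\le1$ be continuous and supported in $[k/2,k]$. Let $\Omega_0$ be the value of $\Omega$ at $U=1$. Its nonzero eigenvalues are $\omega=(\sum_i4\sin^2(p_i/2))^{1/2}$, with two polarizations for each color. Define

$$f_0=\frac1{2n}{\rm Tr}\,\big[\Omega_0\,\theta(\Omega_0)^2\big]\ \xrightarrow{\,L\to\infty\,}\ \int\frac{d^3p}{(2\pi)^3}\,\omega\,\theta(\omega)^2 .$$

Change variables to $y_i=2\sin(p_i/2)$, so that $d^3p\ge d^3y$. For a sharp shell the integral is then at least $15k^4/128\pi^2$. We can therefore choose $\theta$ so that, for large $L$,

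$$f_0\ge k^4/9\pi^2 .\tag{5.4}$$

Given $\delta>0$, choose polynomials $u$ and $q$ in $\omega^2$ with $|u-\theta|\le\delta$ and $|q-\theta/\omega|\le\delta$ for $0\le\omega\le4$. The smeared magnetic field is

$$b=q(\Omega)\nabla V .$$

It obeys $\|b\|_\infty\le R$, with $R$ depending only on $q$.

We make no assumption about rare large fields, so we truncate them. Given $\eta>0$, let

$$h(y)=\int_0^y(1-z^2/R^2)^j\,dz,$$

with $j$ so large that $|h|\le\eta$ on $[-R,R]$. On this interval $|h'|\le1$ and $|h(y)|\le|y|$. With $\beta=-ib$, define

$$F=\frac N2\sum_\ell{\rm Tr}\,h(\beta_\ell)^2,\qquad w={\cal P}\big[i\,h(\beta)^2/\beta\big],\qquad\tilde w={\cal P}\big[i\,h(\beta)h'(\beta)\big].$$

All of these are polynomials in $b$. Directly from the definitions,

$$(w,b)=2F,\qquad\partial_XF=(\tilde w,\partial_Xb),\qquad|w|^2,|\tilde w|^2\le2F\le|b|^2,\qquad\|\tilde w\|_\infty\le2\eta .\tag{5.5}$$

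We put $f=2\langle F\rangle/(\lambda n)$. The bound $e\le e_*$ gives

$$\langle V\rangle\le\lambda ne_*,\qquad\|\nabla\psi\|^2\le2ne_*/\lambda,\qquad f\le C .\tag{5.6}$$

In the rest of this section $C$ depends only on $k$ and $e_*$.

**The value of $f$.** Consider ${\rm Re}\langle\theta(\Omega)w\psi,\xi\rangle$. By (5.1) and (5.5), its modulus is at most $n\sqrt{2fe_k}$. Since $\theta\chi_k=\theta$, it equals

$${\rm Re}\langle\theta w\psi,\nabla\psi\rangle+\lambda^{-1}\big\langle(w,\theta\Omega^{-1}\nabla V)\big\rangle .$$

Replace $\theta$ by $u$ in the first term, and $\theta\Omega^{-1}$ by $q$ in the second. By (5.6) the error is at most $C\delta n$. The second term becomes $nf$. After an integration by parts the first becomes $-\frac12\langle{\rm div}Z\rangle$, where $Z=u(\Omega)w$.

At $U=1$ we have $\partial_XZ=uq\,\Omega_0^2X$, so $\frac12{\rm div}Z=nf_0+O(\delta n)$ there. Equation (A.1) bounds the difference from the value at $U=1$ by a constant times $\sqrt{nV}$. Altogether,

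$$|f-f_0|\le\sqrt{2fe_k}+C\delta+C_{u,q,\eta}\sqrt\lambda .\tag{5.7}$$

**The rate of change of $f$.** The continuity equation gives

$$\frac d{dt}\langle F\rangle=\lambda\,{\rm Im}\langle(\nabla F)\psi,\nabla\psi\rangle .$$

By (5.5) and (A.2),

$$|\nabla F-\theta\,\Omega\,\tilde w|\le16\delta|\tilde w|+C_q\,\eta\sqrt V .$$

In the main term we may replace $\nabla\psi$ by $\xi$, because the term with $\nabla V$ in (5.1) contributes a real number. Also $\theta\Omega\le k$. Using (5.5) and (5.6),

$$\Big|\frac d{dt}(\lambda f)\Big|\le2\lambda\Big[k\sqrt{2fe_k}+C\delta+C\,C_q\eta\Big].\tag{5.8}$$

**Conclusion.** We choose first $\delta$, then $\eta$, and then $\lambda_*$. This makes the error terms in (5.7) and (5.8) as small as we like, independently of $N$, $L$ and the state.

Suppose (5.3) fails. With $\nu=\kappa/5$, (5.4) gives $2e_k\le\nu^2f_0$ throughout the interval. Up to the error terms, (5.7) says that $|f-f_0|\le\nu\sqrt{ff_0}$, and hence

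$$|\ln(f/f_0)|\le\nu .$$

In particular $f$ stays away from zero. Then (5.8) gives

$$\Big|\frac d{dt}\ln(\lambda f)\Big|\le2k\nu\,e^{\nu/2}.$$

Integrating over the time $\tau=1/k$, we find that $\Phi$ changes by at most

$$2\nu+2\nu e^{\nu/2}<0.85\,\kappa .$$

The error terms can be made smaller than the remaining margin, so this is a contradiction. Restoring $a$ in (5.3) gives (1.2).

### 5.3 Removing the Cutoff

Let $\lambda\propto|t|^p$, with a coefficient fixed in physical units. Consider the interval $[-2\tau,-\tau]$ with $\tau=Ma$. Across it $\Phi$ changes by $p\ln2$, and at fixed $M$ the coupling on it tends to zero as $a\to0$. So for any $M$, once $a$ is small enough and the volume large enough,

$$\sup_{-2\tau\le t\le-\tau}\rho_\tau(t)\ge\frac{(N^2-1)\min(1,p/2)^2}{450\pi^2\,\tau^4}.\tag{5.9}$$

It follows that there is a function $M(a)\to\infty$ such that (5.9) holds for all $\tau=2^ja\le M(a)\,a$. Adding the usual logarithm of $a$ to $1/\lambda$ does not affect this, since $1/\lambda\sim a^{-p}$ at these times. The same reasoning applies to a zero smoothed over a time $\epsilon=Ma$, and gives a peak energy density at least of order $N^2/\epsilon^4$.

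The hypothesis $e\le e_*$ costs nothing. The vacuum has $e\le\sqrt6+o(1)$. If $e\le4$ fails, the excitation energy density is already of order $N^2/a^4$.

Two limitations remain. First, (5.9) concerns a limit in which $\tau/a\to\infty$ while $\tau\to0$. Taking $a\to0$ first at fixed $\tau$ would require control of the continuum theory at nonzero coupling, which we do not have. Second, the lattice breaks supersymmetry, and (5.9) has been derived only for the pure gauge theory.

## 6 The Cosmological Solutions

The cosmologies of [1,2,3] have $p=\sqrt3$, so $1/\lambda$ is not integrable. The regulated boundary theory is then singular in every finite energy state. Its energy diverges and its wave function has no limit. By Appendix C, both statements survive the addition of the ${\cal N}=4$ matter fields, under a finite moment condition on the scalars. In the pure gauge theory, smoothing the zero over a time $\epsilon\ll a$ leaves an energy of order $\epsilon^{2-2\sqrt3}$. To the extent that the regulated theory represents the dual, this is the input needed for the argument of [4] against a bounce.

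Our results also modify the picture of how the energy grows. Supergravity gives a stress tensor of order $N^2/t^4$ [3]. It was suggested in [1] that the growth slows to $|t|^{-\sqrt3}$ once the coupling is weak. Equation (1.1) confirms that law for $|t|\lesssim a$. In the range covered by (5.9), however, the soft gluons alone reach an energy density of order $N^2/t^4$ in each dyadic interval of time. This also holds for $p<1$, where the evolution at fixed cutoff can be continued.

## A Local Fields at Weak Coupling

Call a gauge covariant link field *local* if its value at a link is a fixed linear combination of products of nearby link matrices, their inverses, and normalized traces $N^{-1}{\rm Tr}$ of such products. The range and the coefficients must not depend on $N$ or $L$. The fields $b$ and $Z$ above, and $Y$ below, are local. In this appendix $C$ depends only on the field, and $L$ is larger than its range.

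Take a cube containing all the links on which the value at $\ell$ depends, and go to axial gauge in it. Each link matrix in the cube is then a product of a bounded number of conjugates of $U_P^{\pm1}$. Hence $|U-1|\le C\sqrt{V_\ell}$, where $V_\ell$ is the part of $V$ in the cube, and $\sum_\ell V_\ell\le CV$.

To compare a product with its value at $U=1$, replace the link matrices by 1 one at a time. Each resulting term contains one factor $U^{\pm1}-1$. We estimate these terms using

$$|MM'|\le\|M\|_{\rm op}|M'|,\qquad|N^{-1}{\rm Tr}M|\le|M|/N,\qquad|N\,{\rm Tr}MM'|\le|M|\,|M'| .$$

By (2.7), the contribution of one link to ${\rm div}Z$ is $c_N\mathbb E(X_\ell,\partial_{X_\ell}Z_\ell)$. This is gauge invariant. It equals $N^2$ times an average of a fixed polynomial in normalized traces of matrices of bounded norm. It therefore differs from its value at $U=1$ by at most $CN\sqrt{V_\ell}$. Summing with the Cauchy-Schwarz inequality,

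$$|{\rm div}Z(U)-{\rm div}Z(1)|\le C\sqrt{nV}.\tag{A.1}$$

Next consider $\partial_Xb-q(\Omega)\Omega^2X$. It is local, covariant and linear in $X$. It vanishes at $U=1$, where $B=0$ and $\partial_XB=DX$. In axial gauge each of its terms thus contains one factor of $X$ and one factor $U^{\pm1}-1$. Pairing with $\tilde w$, bounding $\tilde w$ in operator norm, and summing over links,

$$\big|\big(\tilde w,\ \partial_Xb-q(\Omega)\Omega^2X\big)\big|\le C\,\|\tilde w\|_\infty\,|X|\,\sqrt V .\tag{A.2}$$

## B The Vacuum Energy

Let $E_{\rm zp}=\frac12{\rm Tr}\,\Omega_0\le\sqrt6\,n$ be the harmonic zero point energy. We prove (5.2) by showing that $E\ge E_{\rm zp}+E_k-o(n)$ and $E_0\le E_{\rm zp}+o(n)$.

**Lower bound.** Choose a polynomial $r$ in $\omega^2$ with $0\le r\le(\omega^2+\delta^2)^{-1/2}$, within $\delta$ of this upper limit for $0\le\omega\le4$. Let $Y=r(\Omega)\nabla V$. Then $|Y|^2\le|B|^2\le2V$. Expanding the square and integrating by parts,

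$$E\ge\frac\lambda2\big\|(\nabla+Y/\lambda)\psi\big\|^2+\frac12\langle{\rm div}Y\rangle .$$

On the shell $r=1/\omega+O(\delta)$, so by (5.6) the first term is at least $E_k-C\delta n$. At $U=1$,

$$\tfrac12{\rm div}Y=\tfrac12{\rm Tr}\,r(\Omega_0)\Omega_0^2\ge E_{\rm zp}-C\delta n .$$

By (A.1), the correction to this is at most $C_r\sqrt\lambda\,n$ in expectation. Taking first $\delta$ and then $\lambda$ small gives the claim.

**Upper bound.** On the space of all functions of the links, the ground state is positive and unique, hence gauge invariant. We may therefore use a trial state that is not gauge invariant.

Divide the links into boxes with sides between $M$ and $2M$. Let $\Omega_m=(\Omega_0^2+m^2)^{1/2}$, and let $\Gamma$ be the part of $\Omega_m^{-1}$ that is block diagonal with respect to the boxes. The Gaussian

$$\gamma(A)\propto\exp\big[-\tfrac12(A,\Gamma^{-1}A)\big]$$

is a product over boxes. Its energy in the quadratic theory is $\frac14{\rm Tr}\,\Gamma^{-1}+\frac14{\rm Tr}\,\Omega_0^2\Gamma$.

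The inverse of a diagonal block of $\Omega_m^{-1}$ is at most the corresponding block of $\Omega_m$, so ${\rm Tr}\,\Gamma^{-1}\le{\rm Tr}\,\Omega_m$. The traces of $\Omega_0^2\Gamma$ and $\Omega_0^2\Omega_m^{-1}$ differ only through neighboring links in different boxes, and the entries of $\Omega_m^{-1}$ are at most $1/m$. The quadratic energy is thus at most

$$E_{\rm zp}+Cn\Big(m+\frac1{mM}\Big).\tag{B.1}$$

Now fix $m$ and $M$. In each box, multiply $\gamma$ by a cutoff that falls linearly from 1 to 0 as $\max_\ell\|A_\ell\|_{\rm op}$ goes from $\lambda^{-1/4}$ to $2\lambda^{-1/4}$. Call the normalized result $\tilde\gamma$.

Each $A_\ell$ is a traceless Gaussian random matrix with entries of variance $O(1/mN)$. Its expected operator norm is bounded uniformly in $N$ [13]. The cutoff therefore acts in a given box with probability $O(\lambda^{1/4})$, and its gradient is at most $\lambda^{1/4}$. So it raises the quadratic energy by $o(n)$.

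Set $U_\ell=\exp(\sqrt\lambda A_\ell)$ and $\psi={\cal J}^{-1/2}\tilde\gamma$, where ${\cal J}$ is the density of Haar measure in these coordinates. On the support of $\psi$ we have $\|\sqrt\lambda A\|_\infty\le2\lambda^{1/4}$. The exponential map is one-to-one there, and its differential is $1+O(\lambda^{1/4})$. The formula

$${\cal J}\propto\prod_\ell\det\frac{\sinh z_\ell}{z_\ell},\qquad z_\ell=\tfrac12\sqrt\lambda\,{\rm ad}A_\ell,$$

together with ${\rm Tr}\,({\rm ad}X)^\dagger{\rm ad}X=2|X|^2$, gives $|\nabla_A\ln{\cal J}|\le C\lambda|A|$. Expanding the plaquette matrices gives

$$\sqrt{2V/\lambda}\le|\Omega_0A|+C\lambda^{1/4}|A| .$$

Since $\langle|A|^2\rangle\le Cn/m$, the energy of $\psi$ is at most (B.1) plus $o(n)$, uniformly in $N$. Choosing $m$ small, then $M$ large, and then $\lambda$ small completes the proof.

## C Scalars and Fermions

Fix $N$. Add six adjoint scalars $\sigma_x$ with momenta $\pi_x$, and adjoint fermions, through

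$$H_m=\sum_x\Big[\tfrac12|\pi_x|^2+\frac{|\sigma_x|^2}{2\alpha}+\lambda Q(\sigma_x)+\sqrt\lambda\,(\sigma_x,S_x)\Big]-\sum_{\ell=(x,y)}(\sigma_x,U_\ell\sigma_yU_\ell^{-1})+H_F .$$

Here $Q\ge0$ is the quartic commutator potential, $S_x$ is a fermion bilinear, and $H_F$ is any nearest neighbor lattice fermion Hamiltonian. We have $1/\alpha=6+\mu^2(t)$, where the 6 comes from the gradient energy.

We allow any mass term for which $1/\alpha$ is positive and non-decreasing. For power laws this includes $\mu^2=\dot\Phi^2/12$, which appears when the theory is coupled to conformal supergravity [14]. We consider solutions that are smooth and decay rapidly at large $\sigma$.

Define

$$K_x=\tfrac\alpha2|\pi_x|^2+\tfrac12|\sigma_x|^2+\alpha\lambda Q(\sigma_x),\qquad{\cal M}=\sum_x\|K_x\psi\|^2,$$

and assume ${\cal M}(t_0)\le CL^3$. The operator $K_x$ commutes with the entire gauge Hamiltonian (2.2). Only the hopping and Yukawa terms contribute to its commutator with the total Hamiltonian, and

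$$\|[H+H_m,K_x]\psi\|^2\le C\Big(\langle K_x\rangle+\sum_{y\sim x}\langle K_xK_y\rangle\Big).$$

For any function $g(\sigma)\ge0$ we have $\{|\pi|^2,g\}\ge-\nabla_\sigma^2g$. It follows that $\{K_x,|\pi_x|^2\}$, $\{K_x,Q\}$ and $K_x^2-\frac14|\sigma_x|^4$ are all bounded below by $-C(1+K_x)$. Both $\alpha$ and $\alpha\lambda$ are non-increasing, so

$$\dot{\cal M}\le C\Big(1+|\dot\alpha|+\Big|\frac{d(\alpha\lambda)}{dt}\Big|\Big)({\cal M}+L^3).$$

The coefficient is integrable. Hence ${\cal M}$ and $\sum_x\langle|\sigma_x|^4\rangle$ remain $O(L^3)$ up to $t=0$.

We keep the same phase $W$. Since $H_m$ contains no link derivatives, the only change in (3.9) is an extra term $\|(\nabla H_m)\phi\|$ on the right. By the bound just obtained, it is $O(L^{3/2})$. Thus $\|\nabla\phi\|^2\le CL^3$, and (3.11) gives $\langle V\rangle\ge cL^3$ with $c>0$. The same moment bound gives $\langle H_m\rangle\ge-CL^3$. Therefore

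$$\rho(t)\ge\frac c{\lambda(t)}-C$$

in lattice units, uniformly in the volume. The derivation of (3.14) is unchanged, with $\chi$ now taking values in the matter Hilbert space. So the wave function again tends weakly to zero when $G\to\infty$.

## References

[1] A. Awad, S. R. Das, S. Nampuri, K. Narayan and S. P. Trivedi, "Gauge theories with time dependent couplings and their cosmological duals," arXiv:0807.1517.

[2] S. R. Das, J. Michelson, K. Narayan and S. P. Trivedi, "Time dependent cosmologies and their duals," hep-th/0602107.

[3] A. Awad, S. R. Das, K. Narayan and S. P. Trivedi, "Gauge theory duals of cosmological backgrounds and their energy momentum tensors," arXiv:0711.2994.

[4] N. Engelhardt and G. T. Horowitz, "Holographic consequences of a no transmission principle," arXiv:1509.07509, Section 3.4.

[5] R. H. Brandenberger, E. G. M. Ferreira, I. A. Morrison, Y.-F. Cai, S. R. Das and Y. Wang, "Fluctuations in a cosmology with a space-like singularity and their gauge theory dual description," arXiv:1601.00231.

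[6] J. Kogut and L. Susskind, Phys. Rev. D 11 (1975) 395.

[7] L. Hörmander, "The existence of wave operators in scattering theory," Math. Z. 146 (1976) 69.

[8] E. Grenier, "Semiclassical limit of the nonlinear Schrödinger equation in small time," Proc. Amer. Math. Soc. 126 (1998) 523.

[9] J. Greensite and Š. Olejník, "Numerical study of the Yang-Mills vacuum wavefunctional in D=3+1 dimensions," arXiv:1310.6706.

[10] S. Chatterjee, "The leading term of the Yang-Mills free energy," J. Funct. Anal. 271 (2016) 2944.

[11] S. R. Das, D. A. Galante and R. C. Myers, "Universality in fast quantum quenches," arXiv:1411.7710.

[12] B. Craps and O. Evnin, "Quantum evolution across singularities," arXiv:0706.0824.

[13] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[14] M. de Roo, Nucl. Phys. B 255 (1985) 515; I. L. Buchbinder, N. G. Pletnev and A. A. Tseytlin, "'Induced' N=4 conformal supergravity," arXiv:1209.0416, eqs. (2.4) and (2.12).
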